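\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\core}[1]{2\textup{-core}(#1)}
\newcommand{\Ho}[1]{\mathcal{H}^{\mathrm{o}}_{#1}}
\newcommand{\He}[1]{\mathcal{H}^{\mathrm{e}}_{#1}}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{Littlewood identities for partitions with arbitrary 2-core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Rains and Warnaar conjectured, and Albion proved in the Schur case, a
pair of Littlewood identities in which the sum runs over partitions with
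empty $2$-core. We evaluate the same sums for every $2$-core. In the Schur
case the original product acquires an explicit finite sum as a factor, and
for $q\to1$ this factor becomes a single staircase Schur function. In the
Macdonald case we show that each sum is an explicit infinite product times a
polynomial, and we give a finite recursion for this polynomial.
\end{abstract}

\maketitle

\section{Introduction}
Two of Littlewood's summation formulae for Schur functions
\cite[p.~238]{Littlewood40} are
\begin{equation}\label{Eq_classical}
\sum_{\la\text{ even}}s_\la(x)=\prod_{i\leq j}\frac{1}{1-x_ix_j}
\qquad\text{and}\qquad
\sum_{\la'\text{ even}}s_\la(x)=\prod_{i<j}\frac{1}{1-x_ix_j}.
\end{equation}
We refer to \cite{RW21} for their history and their many generalisations.
Lee, Rains and Warnaar \cite[Conjecture~9.5]{LRW20} proposed deformations of
\eqref{Eq_classical} for Macdonald polynomials, in which $\la$ is only
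required to have empty $2$-core. The Schur case is a theorem of Albion
\cite[Theorem~1.1]{Albion21}. The summands in these identities make sense for
all partitions, and our aim is to remove the hypothesis on the $2$-core.

The $2$-core of a partition is a staircase $\delta_k:=(k,k-1,\dots,1)$ with
$k\geq0$. Let $h(s)$ be the hook length of the square $s\in\la$, let
$\Ho{\la}$ and $\He{\la}$ be the multisets of odd and even hook lengths, and
put, as in \cite{Albion21},
\[
\varsigma(\la):=\sum_{s=(i,j)\in\la}(-1)^{h(s)}(\la_i-i).
\]
We write $(a;q)_\infty:=\prod_{i\geq0}(1-aq^i)$ and
$(a;q)_m:=\prod_{i=0}^{m-1}(1-aq^i)$. For $\sigma\in\{\pm1\}^k$ define
\[
c_k(\sigma):=q^{\binom{k+2}{3}}
\prod_{j=1}^k\frac{\sigma_j^j\,(q;q^2)_j}{2\,(q^2;q^2)_j}
\prod_{1\leq i<j\leq k}
\frac{1-\sigma_i\sigma_jq^{j-i}}{1-\sigma_i\sigma_jq^{i+j}}.
\]
Our first result is an identity in $\hat\La_{\mathbb{Q}(q)}$, the
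degree completion of the ring of symmetric functions in $x=(x_1,x_2,\dots)$.

\begin{theorem}\label{Thm_Schur}
For every $k\geq0$,
\begin{multline}\label{Eq_L1}
\sum_{\core{\la}=\delta_k}q^{\varsigma(\la)}
\frac{\prod_{h\in\Ho{\la}}(1-q^h)}{\prod_{h\in\He{\la}}(1-q^h)}\,s_\la(x)\\
=\prod_{i\geq1}\frac{(qx_i^2;q^2)_\infty}{(x_i^2;q^2)_\infty}
\prod_{i<j}\frac{1}{1-x_ix_j}
\sum_{\sigma\in\{\pm1\}^k}c_k(\sigma)
\prod_{i\geq1}\prod_{j=1}^k\frac{1-\sigma_jq^jx_i}{1-\sigma_jq^{-j}x_i}
\end{multline}
and
\begin{multline}\label{Eq_L2}
\sum_{\core{\la}=\delta_k}q^{\varsigma(\la')}
\frac{\prod_{h\in\Ho{\la}}(1-q^h)}{\prod_{h\in\He{\la}}(1-q^h)}\,s_\la(x)\\
=\prod_{i\geq1}\frac{(q^2x_i^2;q^2)_\infty}{(qx_i^2;q^2)_\infty}
\prod_{i<j}\frac{1}{1-x_ix_j}
\sum_{\sigma\in\{\pm1\}^k}c_k(\sigma)
\prod_{i\geq1}\prod_{j=1}^k\frac{1+\sigma_jq^{-j}x_i}{1+\sigma_jq^jx_i}.
\end{multline}
\end{theorem}

Albion's theorem is the case $k=0$. The $k$th identity starts in degree
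$\binom{k+1}{2}$, so we may also add over $k$ and obtain the sums over all
partitions. Although the sum over $\sigma$ has $2^k$ terms, it has a very
simple limit as $q\to1$.

\begin{corollary}\label{Cor}
For every $k\geq0$ we have, in $\hat\La_{\mathbb{Q}}$,
\begin{multline*}
\sum_{\core{\la}=\delta_k}
\frac{\prod_{h\in\Ho{\la}}h}{\prod_{h\in\He{\la}}h}\,s_\la(x)\\
=\prod_{j=1}^k(2j-1)!!\cdot
s_{\delta_k}\Big(\frac{x_1}{1-x_1^2},\frac{x_2}{1-x_2^2},\dots\Big)
\prod_{i\geq1}\frac{1}{(1-x_i^2)^{1/2}}\prod_{i<j}\frac{1}{1-x_ix_j}.
\end{multline*}
\end{corollary}

We also treat every $2$-core for the Macdonald polynomials $P_\la(x;q,t)$.
With $a(s)$ and $l(s)$ the arm and leg lengths of $s$, the weight of Lee,
Rains and Warnaar is
\begin{equation}\label{Eq_kappa}
\kappa_\la:=\prod_{s=(i,j)\in\la}\big(q^{\la_i-1}t^{1-i}\big)^{(-1)^{h(s)}}
\cdot\frac{\prod_{h(s)\text{ odd}}\big(1-q^{a(s)}t^{l(s)+1}\big)}
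{\prod_{h(s)\text{ even}}\big(1-q^{a(s)+1}t^{l(s)}\big)}.
\end{equation}
They use this expression when the $2$-core is empty, whereas we use it for
all $\la$. Set
\[
F_k(x):=\sum_{\core{\la}=\delta_k}\kappa_\la P_\la(x;q,t),\qquad
\Pi_k(x):=\prod_i\frac{(tx_i^2;q^2)_\infty}{(q^{-2k}x_i^2;q^2)_\infty}
\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(q^{-2k}x_ix_j;q)_\infty}.
\]
For $t=q$ the series $F_k$ is the left-hand side of \eqref{Eq_L1}.

\begin{theorem}\label{Thm_Mac}
For all $k,n\geq0$ and $x=(x_1,\dots,x_n)$,
\[
F_k(x)=\Pi_k(x)\,G_k(x),
\]
where $G_k$ is a symmetric polynomial with coefficients in $\mathbb{Q}(q,t)$.
We have $G_0=1$, and $G_k$ is obtained from $G_{k-1}$ in $n+1$ variables by
the finite sum \eqref{Eq_Grec}. In particular,
\begin{equation}\label{Eq_k=1}
F_1(x)=\Pi_0(x)\sum_{i=1}^n\frac{(1-t)x_i}{1-q^{-2}x_i^2}
\prod_{j\neq i}\frac{(x_i-tx_j)(q-tx_ix_j)}{(x_i-x_j)(q-x_ix_j)}.
\end{equation}
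\end{theorem}

Since $P_\la(x;1/q,1/t)=P_\la(x;q,t)$, inverting $q$ and $t$ gives the
corresponding analogue of \eqref{Eq_L2}. The case $k=0$ is the identity
conjectured in \cite{LRW20}. It is the base of our induction, and as we know
of no published proof for $t\neq q$ we include one.

For $k\geq2$ and general $t$ our description of $G_k$ is recursive, and we
have no formula as compact as \eqref{Eq_L1}. The shape of \eqref{Eq_L1} does
not persist. Indeed, for $n=2$ and generic $q,t$ the sum in \eqref{Eq_k=1} has
a pole along $x_1x_2=q$, which disappears when $t=q$. It is therefore not a
finite sum of products of rational functions of one variable.

To our knowledge the sums above have not previously been evaluated for any
nonempty $2$-core. Kawanaka's identity \cite{Kawanaka99} is a sum over all
partitions, but its hook weights do not distinguish parities. A Littlewood
sum of a different kind, refined by the $2$-core, occurs in recent work of
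Rim\'anyi on degeneracy loci \cite[Theorem~6.2]{Rimanyi26}.

Our proofs rest on the fact that a new first row of the appropriate parity
turns the $2$-core $\delta_k$ into $\delta_{k-1}$. Hence $F_k$ can be read off
from the terms of $F_{k-1}$ with a very long first row, and these terms are
governed by the poles of $F_{k-1}$ in one of its variables.
Section~\ref{Sec_pre} collects the background and the estimates we need.
Section~\ref{Sec_empty} deals with the empty $2$-core. In
Section~\ref{Sec_row} we construct an operator which removes the first row of
a Macdonald polynomial, and deduce a recursion for $F_k$.
Section~\ref{Sec_proofs} contains the proofs of the three results above.

\section{Partitions and Macdonald polynomials}\label{Sec_pre}
\subsection{Partitions}
We follow the conventions of \cite{Macdonald95}. Thus $s=(i,j)\in\la$ has
$a(s)=\la_i-j$, $l(s)=\la_j'-i$ and $h(s)=a(s)+l(s)+1$. For $L\geq\la_1$ we
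write $(L,\la):=(L,\la_1,\la_2,\dots)$, and $\la\pm e_i$ is the sequence
obtained by changing $\la_i$ to $\la_i\pm1$. We put $\delta_k:=0$ for $k<0$.
We also use $(a;q)_{-m}:=1/(aq^{-m};q)_m$ and
$(a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty$, and similarly for more arguments.

The following facts are standard \cite[\S I.1, Examples~1 and~8]{Macdonald95}.
Let $l(\la)\leq n$ and $\beta_i:=\la_i+n-i$. The hook lengths in row $i$ are
\begin{equation}\label{Eq_hooks}
\{1,\dots,\beta_i\}\setminus\{\beta_i-\beta_j:i<j\leq n\}.
\end{equation}
For fixed $n$, knowing $\core{\la}$ is equivalent to knowing how many of
$\beta_1,\dots,\beta_n$ are even. If $n$ is even then the $2$-core is empty
precisely when half of them are. Finally, $\abs{\He{\la}}$ is the number of
dominoes removed in passing to the $2$-core, so that
\begin{equation}\label{Eq_excess}
\abs{\Ho{\la}}-\abs{\He{\la}}=\abs{\core{\la}}.
\end{equation}

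\begin{lemma}\label{Lem_core}
Let $\core{\la}=\delta_k$ and $L\geq\la_1$, and let $d$ be the sum of
$(-1)^{h(s)}$ over the first row of $(L,\la)$. If $L\equiv k\pmod 2$ then
$(L,\la)$ has $2$-core $\delta_{k-1}$ and $d=k$. Otherwise it has $2$-core
$\delta_{k+1}$ and $d=-k-1$.
\end{lemma}
\begin{proof}
The $2$-core of $(L,\la)$ depends only on $\core{\la}$ and the parity of $L$.
It thus suffices to consider $(k+1,\delta_k)=\delta_{k+1}$ and $(k,\delta_k)$.
Removing a vertical domino from each column of the latter leaves
$\delta_{k-1}$. The value of $d$ follows by applying \eqref{Eq_excess} to
$\la$ and to $(L,\la)$.
\end{proof}

\subsection{Macdonald polynomials}
We use four known results. The first is the branching rule
\cite[VI, (6.24) and (7.14$'$)]{Macdonald95}. For a single variable $y$,
\begin{equation}\label{Eq_branch}
P_\nu(y,x)=\sum_\mu\psi_{\nu/\mu}\,y^{\abs{\nu}-\abs{\mu}}P_\mu(x),\qquad
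\psi_{\nu/\mu}=\prod_s\frac{b_\mu(s)}{b_\nu(s)}.
\end{equation}
Here $\nu/\mu$ is a horizontal strip, $s$ runs over the squares whose row
meets $\nu/\mu$ and whose column does not, and
$b_\mu(s):=(1-q^{a(s)}t^{l(s)+1})/(1-q^{a(s)+1}t^{l(s)})$, with arm and leg
taken in $\mu$. In particular $P_{(L,\la)}(y,x)$ has degree $L$ in $y$, with
leading coefficient $P_\la(x)$.

The second is the case of one square in the Pieri and branching rules
\cite[VI, (6.24)]{Macdonald95}. Let $U$ be multiplication by the power sum
$p_1$ on the ring of symmetric functions, and let
$V:=\frac{1-q}{1-t}\,\partial/\partial p_1$. Given $\la$ and $n\geq l(\la)$,
put for all $j\geq1$
\begin{equation}\label{Eq_z}
z_j:=q^{\la_j}t^{n-j},\quad
\alpha_j(z):=(z_j-z)(z_j-qz),\quad\gamma_j(z):=(z_j-tz)(z_j-qz/t).
\end{equation}
If $\la+e_i$ is a partition and $i\leq n$, then
\begin{equation}\label{Eq_Pieri}
\begin{aligned}
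u_{\la,i}&:=[P_{\la+e_i}]\,UP_\la
=\prod_{j<i}\frac{\gamma_j(z_i)}{\alpha_j(z_i)},\\
v_{\la,i}&:=[P_\la]\,VP_{\la+e_i}
=\frac{1-qz_i}{1-tz_i}\prod_{i<j\leq n}\frac{\gamma_j(z_i)}{\alpha_j(z_i)}.
\end{aligned}
\end{equation}
For $\abs{t}<1$ the factor $(1-qz_i)/(1-tz_i)$ equals
$\prod_{j>n}\gamma_j(z_i)/\alpha_j(z_i)$.

The third is the vertex operator form of Macdonald's difference operator
\cite{FHHSY09,GHT99}. Define $\eta(z)=\sum_r\eta_rz^r$ by
\[
\eta(z)f:=\exp\Big(\sum_{r\geq1}\frac{1-t^{-r}}{r}\,p_rz^r\Big)\cdot
f\big|_{p_r\mapsto p_r-(1-q^r)z^{-r}}.
\]
Then
\begin{equation}\label{Eq_eta}
\eta_0P_\la=\Big(1-(1-q)(1-t^{-1})\sum_{(i,j)\in\la}q^{j-1}t^{1-i}\Big)P_\la.
\end{equation}

The fourth concerns Noumi's operators \cite{NS21} (see also \cite{FHHSY09}),
which we need with $q$ and $t$ inverted. For $x=(x_1,\dots,x_n)$ and
$\mu\in\mathbb{Z}_{\geq0}^n$ write
$q^{-\mu}x:=(q^{-\mu_1}x_1,\dots,q^{-\mu_n}x_n)$, and set
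\[
N_\mu(x):=q^{n\abs{\mu}}
\prod_{i<j}\frac{q^{-\mu_i}x_i-q^{-\mu_j}x_j}{x_i-x_j}
\prod_{i,j=1}^n\frac{(tx_j/x_i;q)_{\mu_i}}{(qx_j/x_i;q)_{\mu_i}},\qquad
\mathcal{N}_rf:=\sum_{\abs{\mu}=r}N_\mu(x)f(q^{-\mu}x).
\]
Then
\begin{equation}\label{Eq_Noumi}
\sum_{r\geq0}u^r\mathcal{N}_rP_\la=E_\la(u)P_\la,\qquad
E_\la(u):=\prod_{i=1}^n
\frac{(uq^{1-\la_i}t^i;q)_\infty}{(uq^{1-\la_i}t^{i-1};q)_\infty}.
\end{equation}

\subsection{Auxiliary results}\label{Sec_aux}
From now on $q$ and $t$ are real numbers in $(0,1)$, and
\[
C:=\frac{(t;q^2)_\infty}{(q^2;q^2)_\infty}.
\]
In this subsection $q$ and $t$ are otherwise arbitrary. In the later sections
they are algebraically independent over $\mathbb{Q}$, unless we explicitly
take $t=q$. There is no loss in this, since the coefficients in our identities
are rational functions of $q$ and $t$.

\begin{lemma}\label{Lem_long}
Let $\core{\la}=\delta_k$, fix the parity of $L$, and let $d$ be as in
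Lemma~\ref{Lem_core}. There is a function $g$, holomorphic near $0$ and with
$g(0)=1$, such that for all large $L$ of this parity
\[
\kappa_{(L,\la)}=C\,t^{\binom{k+1}{2}}q^{d(L-1)}g(q^L)\,\kappa_\la.
\]
\end{lemma}
\begin{proof}
Moving $\la$ down by one row multiplies the monomial in \eqref{Eq_kappa} by
$t^{\abs{\delta_k}}$, in view of \eqref{Eq_excess}. The new row contributes the
monomial $q^{d(L-1)}$. Fix $M\geq\la_1$ of the same parity as $L$. The squares
$(1,j)$ with $j>M$ have leg length zero, and contribute
\[
\frac{(t;q^2)_{(L-M)/2}}{(q^2;q^2)_{(L-M)/2}}
=C\,\frac{(q^{L-M+2};q^2)_\infty}{(tq^{L-M};q^2)_\infty}.
\]
Each of the other $M$ squares of the first row contributes a factor
$(1-cq^L)^{\pm1}$, with $c$ and the sign independent of $L$.
\end{proof}

We normalise residues by $\res_{y=y_0}f(y):=\lim_{y\to y_0}(1-y/y_0)f(y)$.

\begin{lemma}\label{Lem_poles}
Let $f(y)=\sum_mf_my^m$ be the coefficient in $F_k(y,x)$ of a fixed monomial
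in $x$. Then $f$ extends to a meromorphic function on $\mathbb{C}$ whose poles
are simple and lie among the points $\pm q^{-j}$ with $j\geq-k$. For all large
$m$ we have the convergent expansion
\begin{equation}\label{Eq_expansion}
f_m=\sum_{\sigma=\pm1}\sum_{j\geq-k}\sigma^mq^{jm}\res_{y=\sigma q^{-j}}f(y).
\end{equation}
\end{lemma}
\begin{proof}
We may instead consider the coefficient of $P_\mu(x)$. By \eqref{Eq_branch},
$f_m$ is then a sum of terms $\kappa_{(L,\la)}\psi_{(L,\la)/\mu}$ with
$\la\subseteq\mu$, $L=m+\abs{\mu}-\abs{\la}$ and $\core{L,\la}=\delta_k$.
For large $m$ the set of $\la$ which occur depends only on the parity of $m$.
Each $\psi_{(L,\la)/\mu}$ is a rational function of $q^L$ which is regular at
$0$. By Lemma~\ref{Lem_core}, the exponent $d$ in Lemma~\ref{Lem_long} is $k+1$
or $-k$ for these terms. For large $m$ of either parity, $f_m$ is therefore a
convergent Laurent series in $q^m$ with exponents at least $-k$. We combine
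the two series as $f_m=\sum_{\sigma,j}\rho_{\sigma,j}\sigma^mq^{jm}$. For
every $J$ the power series
\[
f(y)-\sum_{\sigma=\pm1}\sum_{j=-k}^J\frac{\rho_{\sigma,j}}{1-\sigma q^jy}
\]
has radius of convergence at least $q^{-J-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem_conv}
The series $F_k(x_1,\dots,x_n)$ converges absolutely if $\abs{x_i}<q^k$ for
all $i$.
\end{lemma}
\begin{proof}
Implied constants may depend on $n,k,q,t$. The arm lengths within a row are
distinct. Hence the ratio of hook products in \eqref{Eq_kappa} is at most
$(q;q)_\infty^{-n}$, and $0\leq\psi_{\nu/\mu}\leq(q,t;q)_\infty^{-n}$ if
$l(\nu)\leq n$. Iterating \eqref{Eq_branch}, we see that the coefficients of
$P_\la$ are bounded by a constant times those of $s_\la$.

Let $d_i$ be the sum of $(-1)^{h(s)}$ over row $i$ of $\la$, so that
$\abs{d_i}\leq n$ by \eqref{Eq_hooks}. By \eqref{Eq_excess} and
Lemma~\ref{Lem_core},
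\[
d_1+\dots+d_i=\abs{\core{\la_{i+1},\la_{i+2},\dots}}-\abs{\delta_k}
\geq\abs{\delta_{k-i}}-\abs{\delta_k}\geq-ik.
\]
Summation by parts gives $\sum_i\la_id_i\geq-k\abs{\la}$, and so
$\kappa_\la=O(q^{-k\abs{\la}})$. It remains to recall that
$\sum_\la s_\la(x)$ converges absolutely if all $\abs{x_i}<1$.
\end{proof}

\section{The empty 2-core}\label{Sec_empty}
In this section the alphabet is infinite. We show that $F_0$ and $\Pi_0$ are
determined by the same two linear equations. The splitting of hook products by
parity below is borrowed from \cite{Albion21}, and the summation of Pieri
coefficients by partial fractions is a familiar device; see for example
\cite{GT96}.

\begin{proposition}\label{Prop_empty}
We have $F_0=\Pi_0$.
\end{proposition}
\begin{proof}
For $a\in\{0,1\}$, let $U_a$ and $V_a$ be obtained from $U$ and $V$ by
multiplying each matrix entry \eqref{Eq_Pieri} by $(q^{j-1}t^{1-i})^a$, where
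$(i,j)$ is the square added or removed. From the definition of $\eta(z)$,
\begin{equation}\label{Eq_comm}
[\eta(z),U]=(q-1)z^{-1}\eta(z),\qquad[V,\eta(z)]=(q-1)t^{-1}z\,\eta(z).
\end{equation}
Taking constant terms and using \eqref{Eq_eta}, we find
$U_1=t\eta_1/(t-1)$ and $V_1=\eta_{-1}/(t-1)$. The equations in question are
\begin{equation}\label{Eq_system}
U_0F=V_0F,\qquad U_1F=V_1F.
\end{equation}

\emph{A solution is determined by its constant term.}
Let $f$ be the lowest homogeneous component of a nonzero solution. Then
$Vf=\eta_{-1}f=0$, and \eqref{Eq_comm} gives $\eta_{-r}f=0$ for all $r\geq1$.
So $\eta(z)f$ contains no negative powers of $z$, which means that $f$ is
unchanged by $p_r\mapsto p_r-(1-q^r)z^{-r}$ for every $z$. These translation
vectors span the space of any finite number of the $p_r$, so $f$ is constant.

\emph{The product is a solution.}
We have
\begin{equation}\label{Eq_log}
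\log\Pi_0=\sum_{r\geq1}\frac{1-t^r}{2r}
\Big(\frac{p_r^2}{1-q^r}+\frac{p_{2r}}{1+q^r}\Big).
\end{equation}
It follows that $V\Pi_0=p_1\Pi_0$ and
\[
\eta(z)\Pi_0=\exp\Big(\sum_{r\geq1}\frac{1-t^{-r}}{r}\,p_r
\big(z^r+t^rz^{-r}\big)\Big)\Pi_0.
\]
This is invariant under $z\mapsto t/z$, so $\eta_{-1}\Pi_0=t\eta_1\Pi_0$.

\emph{The sum is a solution.}
Let $n\geq l(\la)$ be even. We use \eqref{Eq_z}, and put
$\beta_j:=\la_j+n-j$ and $\epsilon_{ij}:=(-1)^{\beta_i-\beta_j}$ for all
$i,j\geq1$. Grouping the squares of row $i$ by leg length, we obtain
\[
\prod_{s\text{ in row }i}\big(1-cq^{a(s)}t^{l(s)}\big)
=(c;q)_\infty\prod_{j>i}\frac{(cz_i/z_j;q)_\infty}{(cz_i/tz_j;q)_\infty}.
\]
For $c=t$ or $c=q$ this holds by cancellation of identical factors
$1-q^at^b$, so we may retain only those with $a+b$ of a given parity. On the
left, $a+b$ is the hook length. Thus the ratio of hook products in
\eqref{Eq_kappa} equals
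$C^n\prod_{i\leq n}\prod_{j>i}\Phi_{\epsilon_{ij}}(z_i/z_j)$, where
\[
\Phi_+(w):=\frac{(tw,qw/t;q^2)_\infty}{(qw,q^2w;q^2)_\infty},\qquad
\Phi_-(w):=\frac{(qtw,q^2w/t;q^2)_\infty}{(w,qw;q^2)_\infty}.
\]
Suppose that the $2$-core is empty, so that $\sum_{j=1}^n\epsilon_{ij}=0$. By
\eqref{Eq_hooks}, the sum $d_i$ of $(-1)^{h(s)}$ over row $i$ is then
$\sum_{j<i}\epsilon_{ij}$ if $\beta_i$ is odd, and one more than this if
$\beta_i$ is even. Since $\sum_id_i=0$, the monomial in \eqref{Eq_kappa} is
$\prod_iz_i^{d_i}$. Hence $\kappa_\la$ agrees for empty $2$-core with
\[
\tilde\kappa_\la:=C^n\prod_{\substack{i\leq n\\\beta_i\text{ even}}}z_i
\prod_{i<j\leq n}z_j^{\epsilon_{ij}}
\prod_{i\leq n}\prod_{j>i}\Phi_{\epsilon_{ij}}(z_i/z_j),
\]
an expression which is defined and nonzero for all $\la$ of length at most
$n$.

Passing from $\la$ to $\la+e_i$ replaces $z_i$ by $qz_i$ and negates each
$\epsilon_{ij}$ with $j\neq i$. We have
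\[
\frac{\Phi_-(qw)}{\Phi_+(w)}=\frac{1}{(1-tw)(1-qw/t)},\qquad
\frac{\Phi_+(qw)}{\Phi_-(w)}=(1-w)(1-qw).
\]
According as $\epsilon_{ij}=1$ or $-1$, a row $j<i$ therefore contributes
$1/\alpha_j(z_i)$ or $\gamma_j(z_i)$ to
$\tilde\kappa_{\la+e_i}/\tilde\kappa_\la$, and a row $j$ with $i<j\leq n$
contributes $1/\gamma_j(z_i)$ or $\alpha_j(z_i)$. The latter also holds for
$j>n$ if $\alpha_j$ and $\gamma_j$ are divided by $z_j^2$. After
multiplication by $v_{\la,i}$ the product over $j>n$ telescopes, and we get
\begin{equation}\label{Eq_ratio}
v_{\la,i}\,\frac{\tilde\kappa_{\la+e_i}}{\tilde\kappa_\la}
=\phi(z_i)\,\frac{\prod_{j\leq n,\,\epsilon_{ij}=-1}\gamma_j(z_i)}
{\prod_{j\leq n,\,j\neq i,\,\epsilon_{ij}=1}\alpha_j(z_i)}.
\end{equation}
Here $\phi$ is $\phi_{\mathrm e}(z):=(1-qz)/z$ if $\beta_i$ is even, and
$\phi_{\mathrm o}(z):=qz/(1-tz)$ if $\beta_i$ is odd.

Now fix a partition $\nu$ and an even $n>l(\nu)$, and let
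$z_j,\beta_j,\alpha_j,\gamma_j$ refer to $\nu$. The parities of the $\beta_j$
split $\{1,\dots,n\}$ into two classes. No term contributes to the coefficient
of $P_\nu$ in $(U_a-V_a)F_0$ unless one class $X$ has $n/2+1$ elements and the
other class $Y$ has $n/2-1$. In that case the contributing partitions are the
$\nu\pm e_i$ with $i\in X$. Let $\phi$ be $\phi_{\mathrm e}$ or
$\phi_{\mathrm o}$ according to the parity of the class $X$, and consider
\[
\Omega(z):=(1-q)\,\tilde\kappa_\nu\,z^{a+1}\phi(z)\,
\frac{\prod_{j\in Y}\gamma_j(z)}{\prod_{j\in X}\alpha_j(z)}.
\]
By \eqref{Eq_ratio}, the ordinary residue of $\Omega$ at $z=z_i$ is
$-z^av_{\nu,i}\kappa_{\nu+e_i}$. Next apply \eqref{Eq_Pieri} and
\eqref{Eq_ratio} to $\la=\nu-e_i$, and use
$\phi_{\mathrm e}(z)\phi_{\mathrm o}(z)=q(1-qz)/(1-tz)$. This shows that the
residue at $z=z_i/q$ is $z^au_{\nu-e_i,i}\kappa_{\nu-e_i}$. If $\nu\pm e_i$ is
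not a partition then the corresponding pole is cancelled by a zero of
$\gamma_{i\mp1}$, or, for $\nu-e_n$, by the zero of $\phi_{\mathrm e}$. The
sum of all these residues is thus $t^{(n-1)a}[P_\nu](U_a-V_a)F_0$.

There are no further poles. Indeed, $\Omega$ is regular at $0$, and if
$\phi=\phi_{\mathrm o}$ then $n\in Y$ and $\gamma_n(1/t)=0$. Since
$\Omega(z)=O(z^{a-3})$ as $z\to\infty$, the residues sum to zero for
$a\in\{0,1\}$. So $F_0$ satisfies \eqref{Eq_system}, and like $\Pi_0$ it has
constant term $1$.
\end{proof}

\section{Removing the first row}\label{Sec_row}
Let $x=(x_1,\dots,x_n)$, let $\nu=(\nu_1,\la)$ have length at most $n+1$, and
suppose that $L\leq\abs{\nu}\leq2L$. For Schur functions we have
\begin{equation}\label{Eq_Bernstein}
[y^L]\prod_{i=1}^n(1-x_i/y)\,s_\nu(y,x)=
\begin{cases}s_\la(x)&\text{if $\nu_1=L$},\\0&\text{otherwise}.\end{cases}
\end{equation}
To see this, expand the alternant in the numerator of $s_\nu(y,x)$ along the
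row containing $y$. The exponents of $y$ which then occur are the numbers
$\nu_j+1-j$, and for $j\geq2$ these are smaller than $L$. The operator in
\eqref{Eq_Bernstein} is the adjoint of Bernstein's operator
\cite[\S I.5, Example~29]{Macdonald95}.

We need a Macdonald analogue in which the dependence on $L$ is explicit.
Related results are the raising operators of Kajihara and Noumi \cite{KN00}
and the inverse Pieri formula of Lassalle and Schlosser \cite{LS06}. Define
operators on functions of $x$ by
\[
\mathcal{R}_r(y):=\prod_{i=1}^n\frac{(qx_i/y;q)_\infty}{(tx_i/y;q)_\infty}
\circ\mathcal{N}_r\circ\prod_{i=1}^n(1-x_i/y).
\]

\begin{proposition}\label{Prop_row}
For $\nu=(\nu_1,\la)$ and $L$ as above,
\[
\sum_{r\geq0}q^{rL}\,[y^L]\,\mathcal{R}_r(y)P_\nu(y,x)=
\begin{cases}E_\la(q^L)P_\la(x)&\text{if $\nu_1=L$},\\
0&\text{otherwise}.\end{cases}
\]
\end{proposition}
\begin{proof}
If $\nu_1<L$ then each term on the left vanishes, so assume $\nu_1\geq L$. Put
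$D:=\abs{\nu}-L$, so that $\abs{\la}\leq D\leq L$, and fix a generic point
$x$. We apply \eqref{Eq_Noumi} in the $n+1$ variables $(y,x)$, expand about
$y=\infty$ and extract the coefficient of $y^L$. In the term indexed by
$(m,\mu)\in\mathbb{Z}_{\geq0}\times\mathbb{Z}_{\geq0}^n$ we may replace $y$ by
$q^my$, provided we also multiply by $q^{-mL}$. This gives, as power series
in $u$,
\begin{multline}\label{Eq_extract}
\sum_{m,\mu}u^{m+\abs{\mu}}q^{-mL}\,[y^L]\,
N_{(m,\mu)}(q^my,x)P_\nu(y,q^{-\mu}x)\\
=\frac{(tuq^{1-\nu_1};q)_\infty}{(uq^{1-\nu_1};q)_\infty}\,
E_\la(tu)\,[y^L]P_\nu(y,x).
\end{multline}
Directly from the definition,
\[
N_{(m,\mu)}(q^my,x)=q^mt^{\abs{\mu}}\frac{(t;q)_m}{(q;q)_m}\,
N_\mu(x)B_\mu(q^{-m}),
\]
where, with $w_i:=x_i/y$,
\[
B_\mu(z):=\prod_{i=1}^n(1-q^{-\mu_i}w_i)
\frac{(qw_i,\,tzw_i,\,q^{1-\mu_i}zw_i/t;q)_\infty}
{(tw_i,\,q^{-\mu_i}zw_i,\,qzw_i/t;q)_\infty}.
\]
We can write
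\[
[y^L]\,B_\mu(z)P_\nu(y,q^{-\mu}x)=\sum_{j=0}^Dz^jg_j(x,q^{-\mu}x),
\]
where the $g_j$ are homogeneous polynomials of degree $D$ in $2n$ variables
which do not depend on $\mu$. We sum over $m$ by the $q$-binomial theorem,
and the left-hand side of \eqref{Eq_extract} becomes
\[
\sum_{j=0}^D\frac{(tuq^{1-L-j};q)_\infty}{(uq^{1-L-j};q)_\infty}
\sum_\mu(tu)^{\abs{\mu}}N_\mu(x)g_j(x,q^{-\mu}x).
\]
Since $N_\mu(x)=O(q^{\abs{\mu}})$, the inner sums converge for
$\abs{tu}<q^{D-1}$. Both sides of \eqref{Eq_extract} are therefore meromorphic
in this disc, and they are regular at $u=q^L/t$. At that point the terms with
$j\geq1$ vanish, because $(q^{1-j};q)_\infty=0$. The term $j=0$ is
$(q;q)_\infty/(q/t;q)_\infty$ times the sum in the proposition. The right-hand
side of \eqref{Eq_extract} vanishes there if $\nu_1>L$. If $\nu_1=L$ it is the
same constant times $E_\la(q^L)P_\la(x)$.
\end{proof}

We now let $L$ tend to infinity. The residues in the next statement are taken
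coefficientwise in $x$, as Lemma~\ref{Lem_poles} allows.

\begin{proposition}\label{Prop_rec}
For $k\geq1$,
\begin{equation}\label{Eq_rec}
F_k(x)=\frac{q^k}{C\,t^{\binom{k+1}{2}}}\sum_{\sigma=\pm1}\sigma^k
\sum_{r=0}^{2k-1}\mathcal{R}_r(\sigma q^{r-k})
\res_{y=\sigma q^{r-k}}F_{k-1}(y,x).
\end{equation}
For $t=q$ we have more simply
\begin{equation}\label{Eq_recSchur}
F_k(x)=\frac{q^{-\binom{k}{2}}}{C}\sum_{\sigma=\pm1}\sigma^k
\prod_{i=1}^n(1-\sigma q^kx_i)\res_{y=\sigma q^{-k}}F_{k-1}(y,x).
\end{equation}
\end{proposition}
\begin{proof}
Fix $D\geq0$ and let $L\equiv k\pmod2$ be large. We compute the component of
degree $D$ in $x$ of
\[
\sum_{r\geq0}q^{rL}\,[y^L]\,\mathcal{R}_r(y)F_{k-1}(y,x)
\]
in two ways. Only the terms $P_\nu$ of $F_{k-1}$ with $\abs{\nu}=L+D$
contribute. By Lemma~\ref{Lem_core} and the parity of $L$, the partition
$(L,\la)$ has $2$-core $\delta_{k-1}$ if and only if $\core{\la}=\delta_k$.
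Proposition~\ref{Prop_row} thus shows that the component is
\[
\sum_{\substack{\abs{\la}=D\\\core{\la}=\delta_k}}
\kappa_{(L,\la)}E_\la(q^L)P_\la(x).
\]
By Lemma~\ref{Lem_long} this is a convergent power series in $q^L$. Its
coefficient of $(q^L)^k$ is $Cq^{-k}t^{\binom{k+1}{2}}$ times the component of
degree $D$ of $F_k$.

On the other hand, modulo terms of degree greater than $D$ in $x$, the operator
$\sum_ru^r\mathcal{R}_r(y)$ is a polynomial in $1/y$. By \eqref{Eq_Noumi} its
coefficients are finite matrices which are holomorphic near $u=0$. So by
\eqref{Eq_expansion} we are also computing the component of degree $D$ of
\[
\sum_{\sigma=\pm1}\sigma^k\sum_{r\geq0}\sum_{j\geq1-k}q^{(r+j)L}\,
\mathcal{R}_r(\sigma q^{-j})\res_{y=\sigma q^{-j}}F_{k-1}(y,x).
\]
Two convergent Laurent series with finite principal parts which agree on a
sequence tending to $0$ are equal. Comparing the coefficients of $(q^L)^k$
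proves \eqref{Eq_rec}. For $t=q$ the same argument, with \eqref{Eq_Bernstein}
in place of Proposition~\ref{Prop_row}, proves \eqref{Eq_recSchur}.
\end{proof}

\section{Littlewood identities for arbitrary 2-core}\label{Sec_proofs}
\subsection{Proof of Theorem~\ref{Thm_Mac}}
Define the power series $G_k:=F_k/\Pi_k$. It is symmetric and has coefficients
in $\mathbb{Q}(q,t)$. We show by induction on $k$, for all $n$ at once, that
it is a polynomial. The case $k=0$ is Proposition~\ref{Prop_empty}.

Let $k\geq1$. By the induction hypothesis, the poles of $F_{k-1}(y,x)$ in
\eqref{Eq_rec} come from the factor
$(ty^2;q^2)_\infty/(q^{2-2k}y^2;q^2)_\infty$ of $\Pi_{k-1}(y,x)$. For
$0\leq r<2k$,
\[
\res_{y=\sigma q^{r-k}}\frac{(ty^2;q^2)_\infty}{(q^{2-2k}y^2;q^2)_\infty}
=\frac{C}{2\,(t;q^2)_{r-k}(q^{-2};q^{-2})_{2k-1-r}}.
\]
Hence \eqref{Eq_rec} takes the form
\begin{multline}\label{Eq_Grec}
G_k(x)=\frac{q^k}{2\,t^{\binom{k+1}{2}}}\sum_{\sigma=\pm1}
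\sum_{\substack{\mu\in\mathbb{Z}_{\geq0}^n\\\abs{\mu}<2k}}
\frac{\sigma^kN_\mu(x)\,G_{k-1}(y,q^{-\mu}x)}
{(t;q^2)_{\abs{\mu}-k}(q^{-2};q^{-2})_{2k-1-\abs{\mu}}}\,
\frac{\Pi_{k-1}(q^{-\mu}x)}{\Pi_k(x)}\\
\times\prod_{i=1}^n(1-q^{-\mu_i}x_i/y)
\frac{(qx_i/y,\,tq^{-\mu_i}x_iy;q)_\infty}
{(q^{2-2k-\mu_i}x_iy,\,tx_i/y;q)_\infty},
\end{multline}
where $y:=\sigma q^{\abs{\mu}-k}$ in each term. As $y^2$ is a power of $q$,
all the infinite products in \eqref{Eq_Grec} cancel down to finite ones.

It follows that $R:=F_k/\Pi_0$ is a rational function. Reading off the
denominators in \eqref{Eq_Grec}, with $\Pi_0(x)$ in place of $\Pi_k(x)$, we see
that each irreducible factor of the reduced denominator of $R$ has one of the
forms
\[
x_i-q^ax_j,\qquad1\pm q^ax_i,\qquad1\pm tq^ax_i,\qquad1-q^{-b}x_ix_j,
\]
with $i\neq j$, $a\in\mathbb{Z}$ and $b\geq1$. Moreover, each factor of the
last form occurs at most once.

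By Lemma~\ref{Lem_conv}, $R$ is holomorphic on the polydisc $\abs{x_i}<q^k$.
This excludes the factors $x_i-q^ax_j$, and also $1-q^{-b}x_ix_j$ for $b>2k$.

Next expand $R$ in powers of $x_2,\dots,x_n$. A factor $(1-x_1/y_0)^e$ of the
reduced denominator produces a pole of order $e$ at $x_1=y_0$ in some
coefficient. The coefficients of $1/\Pi_0$ are polynomial multiples of
$(x_1^2;q^2)_\infty/(tx_1^2;q^2)_\infty$. This ratio is regular at all the
points $\pm q^a$ and $\pm q^a/t$, and it vanishes at $\pm q^{-j}$ for
$j\geq0$. Lemma~\ref{Lem_poles} now forces $e=1$ and $y_0=\pm q^j$ with
$1\leq j\leq k$. By symmetry, the denominator of $R$ divides
\[
\prod_i(q^{-2k}x_i^2;q^2)_k\prod_{i<j}(q^{-2k}x_ix_j;q)_{2k}
=\frac{\Pi_0(x)}{\Pi_k(x)}.
\]
Therefore $G_k=R\,\Pi_0/\Pi_k$ is a polynomial.

It remains to derive \eqref{Eq_k=1}. Let $A_i$ be the product over $j\neq i$
in that formula, and put
\[
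\Theta(z):=\prod_{j=1}^n\frac{(z-tx_j)(q-tzx_j)}{(z-x_j)(q-zx_j)}.
\]
For $k=1$ only $\mu=0$ and $\mu=e_i$ occur in \eqref{Eq_Grec}, which reads
\[
\frac{F_1}{\Pi_0}=\frac{q}{2t}\sum_{\sigma=\pm1}\sigma
\bigg(\frac{t-q^2}{1-q^2}\,\Theta(\sigma)+\frac{1-t}{1-q}\sum_{i=1}^n
\frac{(q-\sigma tx_i)(q^2-tx_i^2)}{(1-\sigma x_i)(q^2-x_i^2)}\,A_i\bigg).
\]
Now $\Theta$ is a rational function of $z+q/z$, and its partial fraction
expansion in this variable gives
\[
\frac{\Theta(1)-\Theta(-1)}{2}=(1+q)(1-t)\sum_{i=1}^n
\frac{x_i(q-tx_i^2)}{(1-x_i^2)(q^2-x_i^2)}\,A_i.
\]
Formula \eqref{Eq_k=1} then follows from
\[
(t-q^2)(q-tx_i^2)+(q-t)(q^2-tx_i^2)=qt(1-q)(1-x_i^2).
\]

\subsection{Proof of Theorem~\ref{Thm_Schur}}
Let $t=q$. It is enough to prove \eqref{Eq_L1} in $n$ variables for every $n$,
and we use induction on $k$. The case $k=0$ is Albion's theorem, or
Proposition~\ref{Prop_empty} specialised at $t=q$. Write
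$y_j:=\sigma_jq^{-j}$. The induction hypothesis in the variables $(y,x)$ is
\begin{multline*}
F_{k-1}(y,x)=\frac{(qy^2;q^2)_\infty}{(y^2;q^2)_\infty}\,
\frac{\Pi_0(x)}{\prod_{i=1}^n(1-x_iy)}\\
\times\sum_{\sigma\in\{\pm1\}^{k-1}}c_{k-1}(\sigma)\prod_{j=1}^{k-1}
\bigg(\frac{1-y/y_j}{1-yy_j}\prod_{i=1}^n\frac{1-x_i/y_j}{1-x_iy_j}\bigg).
\end{multline*}
Only the first factor has a pole at $y=y_k=\sigma_kq^{-k}$. We have
\[
\res_{y=y_k}\frac{(qy^2;q^2)_\infty}{(y^2;q^2)_\infty}
=\frac{Cq^k(q;q^2)_k}{2\,(q^2;q^2)_k},\qquad
\prod_{j=1}^{k-1}\frac{1-y_k/y_j}{1-y_ky_j}
=q^{k(k-1)}\prod_{j=1}^{k-1}
\frac{1-\sigma_j\sigma_kq^{k-j}}{1-\sigma_j\sigma_kq^{j+k}}.
\]
Substituting in \eqref{Eq_recSchur}, we see that each term acquires the
product $\prod_i(1-x_i/y_k)/(1-x_iy_k)$ and the scalar
\[
q^{\binom{k+1}{2}}\frac{\sigma_k^k(q;q^2)_k}{2\,(q^2;q^2)_k}
\prod_{j=1}^{k-1}\frac{1-\sigma_j\sigma_kq^{k-j}}{1-\sigma_j\sigma_kq^{j+k}}
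=\frac{c_k(\sigma_1,\dots,\sigma_k)}{c_{k-1}(\sigma_1,\dots,\sigma_{k-1})}.
\]
This proves \eqref{Eq_L1}.

For \eqref{Eq_L2} we apply the involution $\omega\colon s_\la\mapsto s_{\la'}$,
which sends $p_r$ to $(-1)^{r-1}p_r$. Conjugation preserves hook lengths and
$2$-cores. By \eqref{Eq_log}, $\omega$ maps the product in front of the sum
over $\sigma$ in \eqref{Eq_L1} to the one in \eqref{Eq_L2}. It also maps
$\prod_i(1-ax_i)/(1-bx_i)$ to $\prod_i(1+bx_i)/(1+ax_i)$, and the proof is
complete.

\subsection{Proof of Corollary~\ref{Cor}}
Divide \eqref{Eq_L1} by $(1-q)^{\abs{\delta_k}}$ and let $q\to1$. By
\eqref{Eq_excess} the left-hand side tends to the sum in the corollary. By
\eqref{Eq_log} the infinite product tends to
$\prod_i(1-x_i^2)^{-1/2}\prod_{i<j}(1-x_ix_j)^{-1}$. Hence the sum over
$\sigma$, divided by $(1-q)^{\abs{\delta_k}}$, has a coefficientwise limit
$S(x)$. We must show that $S$ equals
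\[
S'(x):=\prod_{j=1}^k(2j-1)!!\cdot
s_{\delta_k}\Big(\frac{x_1}{1-x_1^2},\frac{x_2}{1-x_2^2},\dots\Big),
\]
and we may assume $k\geq1$. In any finite number of variables, both $f=S$ and
$f=S'$ have the following properties.
\begin{enumerate}
\item The product $f(x)\prod_i(1-x_i^2)^k$ is a polynomial of degree at most
$2k$ in each variable.
\item We have $f(0,x)=f(\infty,x)=f(z,-z,x)=f(z,1/z,x)=f(x)$.
\item The function $f$ vanishes in fewer than $k$ variables, and its component
of degree $\binom{k+1}{2}$ is $\prod_{j=1}^k(2j-1)!!\cdot s_{\delta_k}(x)$.
\end{enumerate}
For $S$, property (1) holds before the limit is taken, with
$(q^{-2k}x_i^2;q^2)_k$ in place of $(1-x_i^2)^k$. Each specialisation in (2)
multiplies the summand by a factor which does not depend on $\sigma$ and tends
to $1$ as $q\to1$. Property (3) holds because every partition with $2$-core
$\delta_k$ contains $\delta_k$, whose hook lengths are odd and have product
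$\prod_j(2j-1)!!$. For $S'$, properties (1) and (3) are clear. Since
$\delta_k$ has no even hooks, $s_{\delta_k}$ is a polynomial in the odd power
sums. This gives (2), because $z/(1-z^2)$ vanishes at $0$ and $\infty$, and
changes sign under both $z\mapsto-z$ and $z\mapsto1/z$.

Suppose that $S\neq S'$, and let $n$ be the least number of variables in which
they differ. Then $n\geq k$ by (3). By (1) and (2), the polynomial
$(S-S')\prod_{i=1}^n(1-x_i^2)^k$ has degree at most $2k-1$ in each variable,
and it is divisible by
\[
\prod_{i=1}^nx_i\prod_{1\leq i<j\leq n}(x_i+x_j)(1-x_ix_j).
\]
This product has degree $2n-1$ in each variable. So $n=k$ and the quotient is
a nonzero constant. But then $S-S'$ has a nonzero component of degree
$\binom{k+1}{2}$, contrary to (3).

\end{document}
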